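\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{setupA}{The Setup for \S 3.1}
\newtheorem*{setupB}{The Setup for \S 3.2}
\newtheorem*{setupC}{The Setup for \S 3.4}
\newtheorem*{setupD}{The Setup for \S 4.2}

\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\pa}{\pi^{\rm alg}}
\newcommand{\pe}{\pi_1^{\text{\rm\'et}}}
\newcommand{\Ocl}{\Omega^1_{\rm cl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\End}{\mathcal End}
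\DeclareMathOperator{\Hom}{\mathcal Hom}

\begin{document}
\title[The homotopy sequence without properness]{The Homotopy Sequence of the Algebraic Fundamental Group without Properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the homotopy sequence of the algebraic fundamental group is exact, for an arbitrary morphism of smooth varieties in characteristic 0. The morphism need not be proper or smooth, and the connections may be irregular at infinity. As a consequence, the K\"unneth formula holds if and only if one of the two factors has no non-constant regular function.
\end{abstract}
\maketitle

\section{Introduction}

A morphism $f:X\to S$ and a geometric point $x$ of $X$ with image $s$ give rise to a sequence of \'etale fundamental groups
$$\pe(X_s,x)\to\pe(X,x)\to\pe(S,s)\to1.$$
By \cite[X, 1.4]{SGA1} it is exact when $f$ is proper and flat with geometrically reduced and connected fibres. In characteristic 0 it is also exact for many non-proper morphisms. For instance, the \'etale K\"unneth formula holds there for any two varieties \cite[XIII, 4.6]{SGA1}.

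Now let $X$ and $S$ be smooth connected varieties over a field $k$ of characteristic 0, and let $x\in X(k)$. The algebraic fundamental group $\pa(X,x)$ is the Tannakian group of the category of all vector bundles with flat connection on $X$. For a singular variety one uses stratified bundles instead. Writing $X_s$ for the connected component of the fibre through $x$, we have the homotopy sequence
\begin{equation}\label{hs}
\pa(X_s,x)\to\pa(X,x)\to\pa(S,s)\to1.\tag{$*$}
\end{equation}
Zhang \cite{Zh} proved that \eqref{hs} is exact if $f$ is proper and smooth with geometrically connected fibres, and deduced the K\"unneth formula when one factor is proper. Dos Santos \cite{dS} treated smooth projective morphisms in every characteristic. There are versions for log connections \cite{DS} and for regular singular stratified bundles \cite{BK}, again for proper morphisms. Irregular singularities prevent one from simply omitting properness: Yi \cite{Yi} showed that the K\"unneth formula fails for $\mathbb A^1\times\mathbb A^1$.

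We give a necessary and sufficient condition for exactness, with no hypothesis on $f$. Let $\Ocl(X)$ be the space of closed regular 1-forms on $X$. We say that a form \emph{vanishes on} a possibly singular scheme $Z$ if its pull back to the smooth locus $Z^{\rm sm}$ of $Z_{\rm red}$ is zero.

\begin{thm}\label{main}
Let $f:X\to S$ be any morphism of smooth connected varieties over a field $k$ of characteristic 0, let $x\in X(k)$ and $s=f(x)$. Then \eqref{hs} is exact if and only if the following two conditions hold over $\bar k$.
\begin{enumerate}
\item[(i)] The homotopy sequence of the \'etale fundamental group is exact.
\item[(ii)] Let $(X',x')$ be a connected finite \'etale cover of $(X,x)$, and let $(S',s')$ be the cover of $(S,s)$ defined by the image of $\pe(X',x')$. Then pull back identifies $\Ocl(S')$ with the space of forms in $\Ocl(X')$ which vanish on $X'_{s'}$.
\end{enumerate}
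\end{thm}

For the morphisms considered by Grothendieck, this shows what should take the place of properness.

\begin{cor}\label{flat}
Assume moreover that $f$ is flat with geometrically reduced and connected fibres. If $f_*\cO_X=\cO_S$ and {\rm(i)} holds, then \eqref{hs} is exact. The converse is true when $S$ is affine of positive dimension.
\end{cor}

Both conditions are automatic when $f$ is proper, so the corollary contains Zhang's theorem.

The proof rests on a description of all connections on $X$. We first show that if $\cO(X)=\C$, then every connection becomes, on a finite \'etale cover, a direct sum of twists of regular connections by closed 1-forms (Theorem \ref{nofunctions}). To find the summands we reduce modulo $p$ and take the spectral projectors of the $p$-curvature. Their poles could a priori grow with $p$. We bound them by the Hodge index theorem, and this allows us to lift the projectors to characteristic 0. For general $X$, we apply the result to the generic fibre of the map defined by the regular functions. Exactness can then be checked on two special kinds of connections.

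Several ideas come from earlier work. The use of $p$-curvature to detect irregular singularities is due to Katz \cite{Ka1}. Mochizuki \cite{Mo} used its characteristic polynomial to control irregular values in two variables, and \S3.1 follows that idea. The closedness in Corollary \ref{closed} also follows from Bitoun's theorem on $p$-supports \cite{Bi}. Nefness of irregularity divisors appears in \cite{Ke}, and the use of the Albanese map to study disjoint divisors in \cite{To}. Regular connections are handled by the method of Malcev and Grothendieck \cite{Gr}.

Finally, Theorem \ref{main} settles the question of the K\"unneth formula.

\begin{cor}\label{kunneth}
Let $(T,t)$ and $(S,s)$ be smooth connected varieties with rational points over a field $k$ of characteristic 0. The homomorphism
$$\pa(T\times_kS,(t,s))\to\pa(T,t)\times_k\pa(S,s)$$
is an isomorphism if and only if $\cO(T)=k$ or $\cO(S)=k$.
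\end{cor}

\section{Preliminaries}

A \emph{variety} is a connected separated scheme of finite type over a field $k$ of characteristic 0. A \emph{connection} is a vector bundle with a flat connection, and a \emph{cover} is a connected finite \'etale cover. For $\alpha\in\Ocl(X)$ we put $e^\alpha=(\cO_X,d+\alpha)$.

\subsection{The general criterion}

The stratified bundles on a variety $Z$ with a rational point $z$ form a neutral Tannakian category \cite[VI, 1.2]{Sa}, with group $\pa(Z,z)$. If $Z$ is smooth, they are the connections. If $Z$ is closed in a smooth variety, they are the connections on the formal completion along $Z$. We write $G(E)$ for the image of $\pa(Z,z)$ in $GL(E|_z)$, and $\langle E\rangle$ for the corresponding Tannakian subcategory. We use the following standard facts.

\begin{enumerate}
\item[(T1)] The group $G(E)$ commutes with extension of $k$ \cite[1.3.2]{Ka2}. The argument, due to Gabber, covers singular $Z$ too. For $k'\supseteq k$ algebraically closed, $G(E_{k'})$ is stable under ${\rm Aut}(k'/k)$, so it is the stabilizer of a $k$-rational line in a representation of $G(E)$. The corresponding subobject is stable under ${\rm Aut}(k'/k)$, hence defined over $k$. Thus $G(E)$ stabilizes the line.
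\item[(T2)] If $k=\bar k$, then $\pe(Z,z)$ is the largest profinite quotient of $\pa(Z,z)$. For a pointed cover $Z'$, the group $\pa(Z',z')$ is the inverse image of $\pe(Z',z')$.
\item[(T3)] On a smooth variety $X$, morphisms and subobjects of connections extend uniquely from dense open subsets \cite[\S3.2]{Zh}. So $G(E)$ does not change when $X$ is shrunk. If $k=\bar k$ and $g:Y\to X$ is a dominant morphism of smooth varieties, it follows that $G(g^*E)$ has finite index in $G(E)$. Then $g$ factors through a cover $X'$ with $G(E|_{X'})=G(g^*E)$, and every direct sum decomposition of $g^*E$ comes from $X'$.
\end{enumerate}

It is convenient to allow more than the fibre. A \emph{triple} is a sequence of pointed varieties
$$(Z,z)\xrightarrow{i}(X,x)\xrightarrow{f}(S,s)$$
with $X$ and $S$ smooth, such that $fi$ factors through $s$. We call it \emph{exact} if $\pa(Z)\to\pa(X)\to\pa(S)\to1$ is exact. Conditions (i) and (ii) make sense for a triple: replace $X_s$ by $Z$, and $X'_{s'}$ by the component $Z'$ of $Z\times_XX'$ containing the base point. They are invariant under extension of algebraically closed fields, because the covers do not change \cite[XIII, 4.6]{SGA1} and (ii) is a statement about linear maps.

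For a connection $E$ on $X$, let
$$H(E)\subseteq N(E)\subseteq G(E)$$
be the images of $\pa(Z)$ and of the kernel of $\pa(X)\to\pa(S)$. The triple is exact if and only if $\pa(X)\to\pa(S)$ is surjective and $H(E)=N(E)$ for all $E$. The equality $H(E)=N(E)$ passes to all objects of $\langle E\rangle$.

\begin{lem}\label{field}
An exact triple remains exact over $\bar k$. A triple is exact if each of its models over a countable subfield $k_0\subseteq k$ becomes exact under an embedding $k_0\subset\C$.
\end{lem}
\begin{proof}
Every connection on $X_{\bar k}$ or $S_{\bar k}$ is a quotient of one defined over $k$, as one sees by pushing forward from a finite extension. So the first assertion follows from (T1).

For the second, surjectivity means that $G(f^*E)=G(E)$ for all $E$ on $S$, and by (T1) this can be checked over $\C$. Let $E$ be a connection on $X$, and choose a model over which it is defined. By (T1), $H(E)$ is normal in $G(E)$. Take a faithful representation $F$ of $G(E)/H(E)$ over $k_0$. Then $F_\C$ is a pull back from $S_\C$. By spreading out and specializing, $F$ becomes a pull back over a finite extension of $k_0$. Pushing forward, we see that some $F^{\oplus d}$ is a pull back over $k_0$, hence over $k$. Thus $N(E)\subseteq H(E)$.
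\end{proof}

\begin{lem}\label{covers}
Let $k=\bar k$, assume {\rm(i)}, and let $X'$ be a pointed cover of $X$. Then the triple $Z'\to X'\to S'$ satisfies {\rm(i)}. It inherits each of the following properties from the given triple: condition {\rm(ii)}, surjectivity on the right, exactness. Moreover, if $H(E|_{X'})=N(E|_{X'})$, then $H(E)=N(E)$.
\end{lem}
\begin{proof}
Let $\mathbf H\subseteq\mathbf N$ be the image and the kernel in $\pa(X)$. By (T2), the corresponding groups for the new triple are $\mathbf H'=\mathbf H\cap\pa(X')$ and $\mathbf N'=\mathbf N\cap\pa(X')$, and likewise for $\pe$. If $\pa(X)\to\pa(S)$ is surjective, then the image of $\pa(X')$ has finite index, so it is $\pa(S')$. This gives the first assertions. By (i), $\mathbf H$ and $\mathbf N$ have the same image in $\pe(X)$. Hence $\mathbf N=\mathbf H\mathbf N'$, which gives the last one.
\end{proof}

\subsection{Regular and elementary connections}

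Let $k=\C$. A \emph{good compactification} $(\bar X,D)$ of a smooth variety is a smooth proper one whose boundary $D$ has simple normal crossings. A connection is \emph{regular} if it has regular singularities along each component of $D$. We recall from \cite[II, \S\S4--5]{De1} that regular connections are stable under tensor operations, subquotients and pull back. Regularity is an algebraic property which does not depend on the ground field, and it can be tested on curves or after a dominant pull back. Regular connections are equivalent to local systems, so for them $G(E)$ is the Zariski closure of the monodromy group.

We also use the following results of \cite[2.3.5, \S3.2]{De2}. Global logarithmic forms are closed and inject into $H^*(X,\C)$. The logarithmic 1-forms make up $F^1H^1(X,\C)$, and pull back is strict for the filtration $F$. The map $d:H^1(\bar X,\cO)\to H^1(\bar X,\Omega^1)$ is zero.

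Locally on $\bar X^{\rm an}$, a form $\alpha\in\Ocl(X)$ is the sum of a logarithmic form and $d\varphi$, with $\varphi\in\cO(*D)$ unique modulo $\cO$. By GAGA the functions $\varphi$ define an algebraic section
$$w(\alpha)\in H^0(\bar X,\cO(*D)/\cO).$$
It is zero if and only if $\alpha$ is logarithmic, that is, if and only if $e^\alpha$ is regular. After blowing up in the boundary, we may assume that the fractional ideal $\cO+\cO\varphi$ is invertible. It is then $\cO(P_\alpha)$ for an effective divisor $P_\alpha$ supported on $D$, the \emph{polar divisor} of $\alpha$.

\begin{lem}\label{polar}
The divisor $P_\alpha$ is nef. As a section of $\Omega^1(\log D)(P_\alpha)$, the form $\alpha$ has no zero on $\Supp P_\alpha$. If $v$ is a divisorial valuation of a finitely generated extension of $\C(X)$, then $\alpha$ is logarithmic at $v$ if and only if the centre of $v$ on $\bar X$ is not in $\Supp P_\alpha$.
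\end{lem}
\begin{proof}
At a point of $\Supp P_\alpha$, the function $\varphi$ generates $\cO(P_\alpha)$. So $w(\alpha)$ trivializes $\cO(P_\alpha)|_{P_\alpha}$, and $P_\alpha$ is nef. In local coordinates $\varphi$ is a unit times $\prod z_j^{-m_j}$ with some $m_j>0$, and $\alpha/\varphi$ has residue $-m_j$ along $z_j=0$. This gives the second assertion. Finally, the pull back of $d\varphi$ is logarithmic along a divisor if and only if the pull back of $\varphi$ has no pole along it.
\end{proof}

We call a connection \emph{elementary} if it is a direct sum of connections $e^\alpha\otimes R$ with $\alpha\in\Ocl(X)$ and $R$ regular.

\begin{lem}\label{elem}
{\rm(a)} For every connection $E\ne0$ there is $\alpha\in\Ocl(X)$ such that $\det(e^{-\alpha}\otimes E)$ is regular.

{\rm(b)} If $\End E$ and $\det E$ are regular, so is $E$. Hence $E$ is elementary as soon as $\End E$ is regular.

{\rm(c)} If $R,R'$ are regular and $\alpha-\alpha'$ is not logarithmic, then $e^\alpha\otimes R$ and $e^{\alpha'}\otimes R'$ have no non-zero common subquotient. If $E$ is elementary, so is every object of $\langle E\rangle$.
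\end{lem}
\begin{proof}
(a) Since we can divide $\alpha$ by the rank, we may assume that $E$ has rank one. Extend it to a line bundle on $\bar X$. The local connection forms are closed and differ by holomorphic forms, so they define a section $w$ of $\cO(*D)/\cO$. Let $\varphi_u$ be local lifts of $w$. As $d$ is zero on $H^1(\bar X,\cO)$, there are holomorphic forms $\beta_u$ such that the $d\varphi_u-\beta_u$ glue to a form $\alpha$. The form $d\alpha$ is holomorphic on $\bar X$ and exact on $X$, so it is zero. We have $w(\alpha)=w$, as required.

(b) At a point at infinity of a curve, the differences and the sum of the irregular values of $E$ vanish. So they all vanish.

(c) If $M\neq0$ were a common subquotient, then $e^{\alpha-\alpha'}$ would be a subobject of the regular connection $\Hom(e^{-\alpha}\otimes M,e^{-\alpha'}\otimes M)$. Now group the summands of an elementary connection according to the class of $\alpha$ modulo logarithmic forms. Every subobject is then the direct sum of its intersections with the summands. The last assertion follows.
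\end{proof}

\section{The structure of connections}

In this section $k=\C$.

\subsection{The spectrum of the $p$-curvature}

\begin{setupA}
We spread out our data over a finitely generated subring $A\subset\C$. Let $\Sigma$ be a set of ring homomorphisms $\sigma:A\to\Fp$, with $p$ varying. We call $\Sigma$ \emph{dense} if the intersection of their kernels is zero. A subscript $\sigma$ denotes base change by $\sigma$. To \emph{enlarge} $A$ is to replace it by a larger finitely generated subring of $\C$, and $\Sigma$ by the set of all extensions of its elements. This preserves density, by Chevalley's theorem. We enlarge $A$ freely, so that finitely many given objects are defined over it and keep their geometric properties under reduction.
\end{setupA}

\begin{lem}\label{lift}
Let $\Sigma$ be dense, let $V$ be a free $A$-module of finite rank, and let $v_\sigma\in V_\sigma$ be given for $\sigma\in\Sigma$. After enlarging $A$ and passing to a dense subset of $\Sigma$, there is $v\in V$ which reduces to each $v_\sigma$.
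\end{lem}
\begin{proof}
The coordinates of $v_\sigma$ extend $\sigma$ to $A[t_1,\dots,t_m]$. The intersection of the kernels meets $A$ in zero, hence so does one of its minimal primes $\mathfrak p$. This prime is the intersection of the kernels which contain it. Now embed $A[t_1,\dots,t_m]/\mathfrak p$ in $\C$ over $A$.
\end{proof}

In characteristic $p$, the $p$-curvature of a connection is $\psi(\xi)=\nabla_\xi^p-\nabla_{\xi^p}$, for $\xi$ a vector field. The $\psi(\xi)$ are commuting horizontal endomorphisms which depend $p$-linearly on $\xi$, and $\psi$ is compatible with pull back and tensor operations (see \cite[\S5]{Ka1}). For $d+d\varphi$ one has $\psi(\xi)=(\xi\varphi)^p$.

Let $E$ be a connection of rank $r$ on a smooth variety $Y$. We call $\alpha_1,\dots,\alpha_r\in H^0(Y,\Omega^1)$ a \emph{spectrum} of $E$ if for some $A$ and some dense $\Sigma$ we have
$$\det(T-\psi(\xi))=\prod_i\bigl(T-\alpha_i(\xi)^p\bigr)$$
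for all $\sigma\in\Sigma$ and all rational vector fields $\xi$ on $Y_\sigma$. A spectrum pulls back to a spectrum, and the $\alpha_i-\alpha_j$ form a spectrum of $\End E$. Over the function field of $Y_\sigma$, the connection is the direct sum of the joint generalized eigenspaces of $\psi$. Let $c\subseteq\{1,\dots,r\}$ be such that $\alpha_i\ne\alpha_j$ for $i\in c$, $j\notin c$. We write $e_{c,\sigma}$ for the projector onto the sum of the eigenspaces belonging to $c$. It is a horizontal rational endomorphism of $E_\sigma$.

\begin{prop}\label{spectrum}
For every connection $E$ on a smooth variety $X$ there is a proper, surjective, generically finite morphism $Y\to X$, with $Y$ smooth and quasi-projective, such that $E|_Y$ has a spectrum.
\end{prop}
\begin{proof}
Start with the set $\Sigma$ of all homomorphisms. The coefficients of $\det(T-\psi)$ are sections of the Frobenius pull backs of the ${\rm Sym}^j\Omega^1_{X_\sigma}$. Since $\psi$ is horizontal, they are horizontal for the canonical connection (an observation of Bost and Laszlo--Pauly, see \cite[\S2.2]{Mo}). So they are Frobenius pull backs of sections of ${\rm Sym}^j\Omega^1_{X_\sigma}$. Let $\chi_\sigma(T)$ be the polynomial with these coefficients.

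Let $(\bar X,D)$ be a good compactification, and choose bases of $E$ at the generic points of $D$. There is $m$ such that $\nabla_\xi$ raises pole orders by at most $m$, for all logarithmic vector fields $\xi$. Since $\xi^p$ is again logarithmic, $\psi(\xi)$ has poles of order at most $pm$. So the $j$-th coefficient of $\chi_\sigma$ lies in
$$H^0\bigl(\bar X_\sigma,({\rm Sym}^j\Omega^1(\log D))(jmD)\bigr).$$
After enlarging $A$, these spaces are the reductions of a free $A$-module. By Lemma \ref{lift}, we may assume that the $\chi_\sigma$ are the reductions of a single polynomial $\chi$.

Each $\chi_\sigma$ is a product of linear factors over the algebraic closure of the function field, because the $\psi(\xi)$ commute. This is a closed condition on the coefficients, since $(\alpha_i)\mapsto\prod(T-\alpha_i)$ is a finite morphism of affine spaces. So $\chi=\prod(T-\alpha_i)$ over a finite extension of $\C(X)$. Choose $Y$ with this function field. The coordinates of the $\alpha_i$ in a local basis of $\Omega^1_X$ are roots of monic polynomials with regular coefficients. Hence the $\alpha_i$ are regular on $Y$.
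\end{proof}

\begin{lem}\label{local}
Let $E$ be a connection on $Y$ with spectrum $(\alpha_i)$, and let $W$ be a prime divisor in a smooth variety containing $Y$ as a dense open subset.

{\rm(a)} Each $d\alpha_i$ is logarithmic along $W$. The connection $E$ is regular along $W$ if and only if all the $\alpha_i$ are logarithmic along $W$.

{\rm(b)} Suppose that no $\alpha_i-\alpha_j$ with $i\in c$, $j\notin c$ vanishes along $W$ as a rational section of $\Omega^1(\log W)$. Then the pole order of $e_{c,\sigma}$ along $W_\sigma$, in a fixed rational basis of $E$, is bounded independently of $\sigma$.
\end{lem}
\begin{proof}
The assertions are not affected by passing to a divisor above $W$ in a finite extension of $\C(Y)$. Take coordinates $z,z_2,\dots,z_n$ with $W=\{z=0\}$, and put $\theta=z\partial_z$. The Turrittin--Levelt theorem \cite{Le} gives, after such an extension, a basis over the completed field $\kappa((z))$ in which
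$$\nabla_\theta=\theta+\Phi+C_1,\qquad\Phi=\diag(\theta\varphi_l),\qquad\varphi_l\in z^{-1}\kappa[z^{-1}].$$
Here $C_1\in M_r(\kappa)$ is block diagonal, the blocks being indexed by the distinct $\varphi_l$, and no two eigenvalues of a block differ by a non-zero integer. Write $\nabla_{\partial_j}=\partial_j+\diag(\partial_j\varphi_l)+C_j$ for $j\ge2$. Flatness gives $\theta C_j+[\Phi+C_1,C_j]=\partial_jC_1$, so $C_j$ is block diagonal and independent of $z$. Approximating the basis and the $\varphi_l$, we find a rational basis and rational functions $\varphi_l$ with
\begin{equation}\label{normal}
\nabla=d+\diag(d\varphi_l)+C,\qquad C\text{ logarithmic along }W,
\end{equation}
where each $\varphi_l-\varphi_{l'}$ is zero or has a pole. Spread this out, and invert the pole orders in $A$.

Let $\hat\cO$ be the completed local ring at the generic point of $W_\sigma$. We split \eqref{normal} over $\hat\cO$. Put $C_1=C(\theta)$ and $\Phi=\diag(\theta\varphi_l)$. Consider matrices $U$ with zero diagonal blocks and with other entries $U_{ll'}\in(\varphi_l-\varphi_{l'})^{-1}\hat\cO$. The change of basis $1+U$ makes $\nabla_\theta$ block diagonal if
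$$[\Phi,U]=U\cdot(C_1(1+U))_{\rm diag}-(C_1(1+U))_{\rm off}-\theta U.$$
On off-diagonal blocks the inverse of ${\rm ad}\,\Phi$ raises valuations, so successive approximation gives a solution. The condition on $U_{ll'}$ ensures that $\nabla$ still has the form \eqref{normal} in the new basis. Flatness now forces the off-diagonal blocks of all components of $C$ to vanish, as before. So the $\hat\cO$-lattice spanned by our rational basis is a direct sum $\bigoplus\Lambda_\varphi$, with $\nabla-d\varphi$ logarithmic on $\Lambda_\varphi$. Consequently
\begin{equation}\label{integral}
\psi(\xi)-(\xi\varphi)^p\ \text{ preserves $\Lambda_\varphi$ for all logarithmic vector fields }\xi.
\end{equation}

Taking joint eigenvalues, we find a permutation $\tau$ such that all $\alpha_i-d\varphi_{\tau(i)}$ are logarithmic along $W_\sigma$. Some $\tau$ occurs for a dense set of $\sigma$, so the same holds in characteristic 0. Since $E$ is regular along $W$ exactly when no $\varphi_l$ has a pole, (a) follows.

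For (b), choose a logarithmic $\xi$ such that $(\alpha_i-\alpha_j)(\xi)$ has valuation $\le0$ for all $i\in c$, $j\notin c$. If both $\alpha_i$ and $\alpha_j$ occur in $\Lambda_\varphi$, then this element is a unit by \eqref{integral}. So on $\Lambda_\varphi$ the projector $e_{c,\sigma}$ is a polynomial over $\hat\cO$ in the operator \eqref{integral}. Hence it has no pole in the basis of \eqref{normal}, and this basis does not depend on $\sigma$.
\end{proof}

\begin{cor}\label{closed}
The forms in a spectrum of $E$ are closed. They are all logarithmic if and only if $E$ is regular.
\end{cor}
\begin{proof}
Apply Lemma \ref{local}(a) to the boundary of a good compactification. The forms $d\alpha_i$ are logarithmic and exact, hence zero.
\end{proof}

\subsection{Divisors disjoint from polar divisors}

\begin{setupB}
Let $Y$ be a smooth variety of dimension $n$ with $\cO(Y)=\C$, and let $\cA$ be a non-empty finite set of non-logarithmic closed 1-forms on $Y$. This forces $n\ge2$. Let $(\bar Y,D)$ be a projective good compactification on which the polar divisors $P_\alpha$, $\alpha\in\cA$, are defined. A prime divisor of $\bar Y$ is \emph{$\alpha$-null} if it is disjoint from $\Supp P_\alpha$.

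For a homogeneous expression $U$ of degree $d$ in real divisor classes, we write $U\ge0$, $U>0$ or $U\equiv0$ if the number $Uh_1\cdots h_{n-d}$ is respectively $\ge0$, $>0$ or $=0$ for all ample classes $h_j$. If $d>n$, then $U\equiv0$. Note that $U\ge0$ implies $U>0$ or $U\equiv0$. For a nef class $M$, let $\nd(M)$ be the largest $m$ with $M^m>0$.
\end{setupB}

\begin{prop}\label{negative}
Let $B$ be an effective real divisor on $\bar Y$, each component of which is $\alpha$-null for some $\alpha\in\cA$. If $B^2\ge0$, then $B=0$.
\end{prop}

The difficulty is that $\alpha$ depends on the component. We need two lemmas. The first is the place where the hypothesis $\cO(Y)=\C$ enters.

\begin{lem}\label{albanese}
There are nef classes $\Theta_\alpha$, $\alpha\in\cA$, with the following properties.

{\rm(a)} If $W$ is $\alpha$-null, then $\Theta_\alpha W\equiv0$.

{\rm(b)} For $\emptyset\ne I\subseteq\cA$, put $P_I=\sum_{\alpha\in I}P_\alpha$ and $\Theta_I=\sum_{\alpha\in I}\Theta_\alpha$. Then $\nd(P_I)<\nd(P_I+\Theta_I)$.
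\end{lem}
\begin{proof}
Let $\delta\in H^1(\bar Y,\cO)$ be the coboundary of $w(\alpha)$. It is the conjugate of a holomorphic 1-form $\eta$. Let $J_\alpha$ be the quotient of the Albanese variety of $\bar Y$ by the largest abelian subvariety on which $\eta$ vanishes. Let $\Theta_\alpha$ be the pull back of an ample class on $J_\alpha$. The class $\delta$ vanishes on $\bar Y\setminus\Supp P_\alpha$. So if $W$ is $\alpha$-null, then $\eta$ vanishes on a resolution of $W$, and $W$ maps to a point of $J_\alpha$. This proves (a).

The class $\delta$ comes from $H^1(J_\alpha,\cO)$, that is, from an extension $V_\alpha$ of $\cO$ by $\cO$ on $J_\alpha$. On $\bar Y$ this extension is the pull back of
$$0\to\cO\to\cO(P_\alpha)\to\cO(P_\alpha)/\cO\to0$$
along the surjection $w(\alpha):\cO\to\cO(P_\alpha)/\cO$. So it maps onto $\cO(P_\alpha)$. We get a morphism $\bar Y\to\mathbb P(V_\alpha)$ under which $\cO(1)$ pulls back to $\cO(P_\alpha)$. As $V_\alpha$ is nef, $\cO(1)$ is nef and its twist by an ample class of $J_\alpha$ is ample \cite[\S6.2]{La}. Let $Y_I$ be the image of $\bar Y$ in $\prod_{\alpha\in I}\mathbb P(V_\alpha)$. Then
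$$1\le\nd(P_I)\le\nd(P_I+\Theta_I)=\dim Y_I.$$
If $\nd(P_I)=\dim Y_I$, then $P_I$ is the pull back of a nef and big divisor on $Y_I$. Thus $h^0(mP_I)\ge2$ for some $m$, contrary to $\cO(Y)=\C$.
\end{proof}

\begin{lem}\label{hodge}
Let $\Xi$ be a product of nef classes and at most one prime divisor. Let $M$ be nef, and let $x$ be a class with $x\Xi>0$ and $x^2\Xi\ge0$.

{\rm(a)} If $xM\Xi\equiv0$, then $M\Xi\equiv\lambda x\Xi$ for some $\lambda\ge0$.

{\rm(b)} If $M^{m+1}\Xi>0$, then $xM^m\Xi>0$.

{\rm(c)} If $P$ is nef, $P^j>0$, $M^m>0$ and $j\le m$, then $P^jM^{m-j}>0$.

{\rm(d)} Suppose that $M'$ and $M-M'$ are nef and $M'\Xi>0$. Let $m$ be maximal with $M^m\Xi>0$. Then $m\ge1$, and $M'M^{m-1}\Xi\equiv\lambda M^m\Xi$ for some $\lambda>0$.
\end{lem}
\begin{proof}
(a) This is clear if $\Xi$ has degree $n-1$. Otherwise take ample classes $h_0,\dots,h_l$ with $l=n-2-\deg\Xi$. By the Hodge index theorem and passage to the limit, the form $q(u,v)=uv\,\Xi h_1\cdots h_l$ has at most one positive eigenvalue. Also $q(h_0,h_0)>0$. Put $\lambda=q(M,h_0)/q(x,h_0)$. Then $M-\lambda x$ is orthogonal to $h_0$ and has non-negative square, so it lies in the radical of $q$. Thus $\lambda$ does not depend on $h_0$. Being symmetric in $h_0,\dots,h_l$, it is constant.

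(b) Otherwise there is $j<m$ with $xM^j\Xi>0$ and $xM^{j+1}\Xi\equiv0$. By (a), $M^{j+1}\Xi\equiv\lambda xM^j\Xi$. Hence $M^{j+2}\Xi\equiv0$, a contradiction.

(c) This follows from (b), with $x=P$ and $\Xi=P^{j-1}$, by induction on $j$.

(d) Clearly $m\geq1$. We have $M'M^{m-1}\Xi>0$ by (b), and $M'M^m\Xi\equiv0$ because $M^{m+1}\Xi\equiv0$. Apply (a) to the classes $M$, $M'$ and the product $M^{m-1}\Xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{negative}]
Suppose that $B\ne0$. Consider pairs $(M,I)$, with $M$ a nef class and $\emptyset\ne I\subseteq\cA$, such that
\begin{itemize}
\item $M-P_I$ is nef, and $\mu:=\nd(M)$ is larger than $\nu:=\nd(P_I)$;
\item every component $W$ of $B$ with $WM^{\mu-1}>0$ is $\alpha$-null for some $\alpha\in I$.
\end{itemize}
By Lemma \ref{albanese}(b), $(M,\cA)$ is such a pair for $M$ sufficiently ample. Choose a pair with $\mu$ minimal, and put $P=P_I$.

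\emph{Step 1: $BP^\nu\equiv0$.} If a component $W$ of $B$ is $\alpha$-null with $\alpha\in I$, then $WP^\nu\equiv0$, because $P^\nu$ is proportional to $P_\alpha P^{\nu-1}$ by \ref{hodge}(d). Every other component satisfies $WM^{\mu-1}\equiv0$. In both cases $WP^\nu M^{\mu-\nu-1}\equiv0$. On the other hand, $P^\nu M^{\mu-\nu}>0$ by \ref{hodge}(c). So \ref{hodge}(b), with $x=B$ and $\Xi=P^\nu$, excludes $BP^\nu>0$.

\emph{Step 2.} By \ref{hodge}(b) we have $BP^{\nu-1}>0$. By \ref{hodge}(a) it is a positive multiple of $P^\nu$. Hence $WBP^{\nu-1}\equiv0$ for every component $W$ of $B$. Join two distinct components $W,W'$ by an edge if $WW'P^{\nu-1}>0$. Let $W_0$ be any component with $W_0P^{\nu-1}>0$; there is at least one. Let $B_0$ be the part of $B$ supported on the connected component of $W_0$ in this graph. Then
$$B_0^2P^{\nu-1}\equiv B_0BP^{\nu-1}\equiv0,\qquad B_0P^\nu\equiv0,\qquad B_0P^{\nu-1}>0.$$
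By \ref{hodge}(a),
\begin{equation}\label{prop}
P^\nu\equiv\lambda B_0P^{\nu-1}\quad\text{with }\lambda>0.
\end{equation}
Multiplying by $M^{\mu-\nu}$, we get $B_0M^{\mu-1}>0$. So some component of $B_0$ is $\alpha$-null for some $\alpha\in I$.

\emph{Step 3: all components of $B_0$ are $\alpha$-null for this same $\alpha$.} Let $W$ be $\alpha$-null and joined to $W'$. Then $W'P^{\nu-1}>0$ and $W'P^\nu\equiv0$. If $P_\alpha W'>0$, then \ref{hodge}(d) with $\Xi=W'$ shows that $\nu\ge2$ and that $P^{\nu-1}W'$ is a multiple of $P_\alpha P^{\nu-2}W'$. Multiplying by $W$ gives $WW'P^{\nu-1}\equiv0$, which is false. So $P_\alpha W'\equiv0$. Since $W'$ meets $W$, it is not contained in $\Supp P_\alpha$. Hence it is disjoint from $\Supp P_\alpha$.

\emph{Step 4.} By Step 3, Lemma \ref{albanese}(a) and \eqref{prop}, $\alpha$ belongs to
$$I'=\{\beta\in I:\ \Theta_\beta P^\nu\equiv0\}.$$
Thus $I'\neq\emptyset$, and every component $W_0$ with $W_0P^{\nu-1}>0$ is $\alpha$-null for some $\alpha\in I'$. As $P^\nu(P+\Theta_{I'})\equiv0$, \ref{hodge}(c) gives $\nd(P+\Theta_{I'})=\nu$. By Lemma \ref{albanese}(b),
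$$\nd(P_{I'})<\nd(P_{I'}+\Theta_{I'})\le\nu.$$
So $(P,I')$ is one of our pairs. This contradicts the minimality of $\mu$.
\end{proof}

\subsection{The case without non-constant functions}

\begin{thm}\label{nofunctions}
Let $X$ be a smooth variety with $\cO(X)=\C$. Then every connection $E$ on $X$ becomes elementary on a cover of $X$.
\end{thm}
\begin{proof}
Take $Y\to X$ and a spectrum $(\alpha_i)$ as in Proposition \ref{spectrum}. The ring $\cO(Y)$ is integral over $\cO(X)$, so $\cO(Y)=\C$. Call $i$ and $j$ equivalent if $\alpha_i-\alpha_j$ is logarithmic, and let $c$ run through the equivalence classes. If there is only one class, then $\End E$ is regular by Corollary \ref{closed}, and Lemma \ref{elem}(b) applies. Otherwise let $\cA$ be the set of non-logarithmic differences, and choose $(\bar Y,D)$ as in \S3.2.

Fix a rational basis of $E|_Y$. Let $W_1,\dots,W_m$ be the components of $D$, together with the prime divisors meeting $Y$ along which either the basis degenerates or some $\alpha\in\cA$ vanishes. We may assume that the $W_{j,\sigma}$ are distinct prime divisors with the same description on $\bar Y_\sigma$. Let $B_\sigma$ be the smallest effective divisor on $\bar Y_\sigma$ which bounds the poles of all matrix entries of all the $e_{c,\sigma}$.

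Consider a prime divisor of $Y_\sigma$ along which no $\alpha\in\cA$ vanishes. At its generic point there is a regular vector field $\xi$ such that all $\alpha(\xi)$ are units. So $e_{c,\sigma}$ is a polynomial in $\psi(\xi)$ with regular coefficients, and it is a regular endomorphism of $E_\sigma$ there. Hence
$$B_\sigma=\sum_jb_j(\sigma)W_{j,\sigma}.$$
If $W_j$ is not $\alpha$-null for any $\alpha$, then by Lemma \ref{polar} no $\alpha\in\cA$ vanishes along it as a section of $\Omega^1(\log D)$. In this case $b_j(\sigma)$ is bounded. This follows from the preceding argument if $W_j\not\subset D$, and from Lemma \ref{local}(b) if $W_j\subset D$.

Since $A$ is countable, we can replace $\Sigma$ by a sequence such that each non-zero element of $A$ is killed by only finitely many of its terms. We claim that all the $b_j(\sigma)$ are then bounded. If not, then along a subsequence $\sum_jb_j(\sigma)$ tends to infinity and the real divisors
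$$\frac{\sum_jb_j(\sigma)W_j}{\sum_jb_j(\sigma)}$$
converge to an effective divisor $B\ne0$. Each component of $B$ is $\alpha$-null for some $\alpha$. The matrix entries and the function 1 span a subsystem of $|B_\sigma|$ without fixed component. So $B_\sigma^2\ge0$ on $\bar Y_\sigma$. Any given ample divisors $h_1,\dots,h_{n-2}$ on $\bar Y$ are defined and ample over an enlargement of $A$, to which almost all terms of our sequence extend. Intersection numbers are preserved by reduction, so $B^2h_1\cdots h_{n-2}\ge0$. This contradicts Proposition \ref{negative} and proves the claim.

The matrix entries thus lie in $H^0(\bar Y_\sigma,\cO(b\sum W_{j,\sigma}))$ for a fixed $b$. By Lemma \ref{lift}, we may assume that the $e_{c,\sigma}$ are the reductions of rational endomorphisms $e_c$ of $E|_Y$. By density these are horizontal orthogonal idempotents with sum 1, and by (T3) they are regular. So $E|_Y=\bigoplus E_c$, where $E_c$ has spectrum $(\alpha_i)_{i\in c}$. By Corollary \ref{closed}, each $\End E_c$ is regular. By (T3) the decomposition comes from a cover $X'$ dominated by $Y$. The $\End E_c$ are regular on $X'$ too, and we conclude by Lemma \ref{elem}(b).
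\end{proof}

\subsection{The general case}

\begin{setupC}
Let $X$ be a smooth variety and $K=\Frac\cO(X)$. Choose a finitely generated subalgebra of $\cO(X)$ with fraction field $K$. Let $Q$ be its spectrum and $a:X\to Q$ the natural map. The generic fibre $X_K$ of $a$ is smooth and satisfies $\cO(X_K)=K$, so it is geometrically connected. For a cover $X'$ of $X$, the corresponding objects are $X'\times_XX_K$ and its ring of functions, which is a finite extension of $K$.

A connection on $X$ is \emph{basic} if its restriction to $X_K/K$ is trivial. Basic connections are stable under tensor operations, subquotients and pull back to covers. For any connection $F$, the horizontal sections on $X_K/K$ carry the Gauss--Manin connection. They define a connection $F_Q$ on a smooth dense open $Q^0\subseteq Q$, with $a^*F_Q\subseteq F$ over $a^{-1}(Q^0)$. By (T3) this extends to a basic subobject $F^b\subseteq F$. We have $F^b=F$ if $F$ is basic.
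\end{setupC}

\begin{thm}\label{structure}
For every connection $E$ on $X$ there are a cover $X'$, an elementary connection $E_0$ and a basic connection $F$ on $X'$ such that $E|_{X'}\in\langle E_0\oplus F\rangle$.
\end{thm}
\begin{proof}
The field $\bar K$ is isomorphic to $\C$, so Theorem \ref{nofunctions} applies to $X_{\bar K}$. We obtain a cover $X_1$ of $X_K$ on which $E=\bigoplus E_c$ as a connection relative to $K$, with each $\End E_c$ regular. By Lemma \ref{elem}(c), we can arrange that the projectors $e_c$ are central in the algebra of relatively horizontal endomorphisms.

Let $(t_j)$ be a transcendence basis of $K$ over $\C$. The absolute connection satisfies $\nabla e_c=\sum u_j\,dt_j$, and by flatness the $u_j$ are relatively horizontal. Differentiating $e_c^2=e_c$ gives $u_j=2u_je_c$, whence $u_j=0$. So the $e_c$ are horizontal over $\C$. Spread $X_1$ out to a cover of an open subset of $X$. By (T3), after replacing $X$ by a cover, we have $E=\bigoplus E_c$ on $X$, with each $\End E_c$ regular on $X_K/K$. By Lemma \ref{elem}(a),(b) we can write $E_c=e^\alpha\otimes M$, with $\alpha\in\Ocl(X)$ and $M$ regular on $X_K/K$.

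Let $R$ be the regular connection on $X$ with the same local system as $M$, and put $F=\Hom(R,M)$. Choose $t\in Q(\C)$ generic over a countable field of definition of these data. Then $F|_{X_t}$ is regular, and $F^b|_{X_t}$ is its maximal trivial subobject. The identity of the local system is an analytic horizontal section of $F$. By regularity its restriction to $X_t$ is algebraic, so it lies in $F^b|_{X_t}$. Thus the evaluation map $R\otimes F^b\to M$ is surjective along $X_t$, and hence everywhere. So $E_c$ is a quotient of $(e^\alpha\otimes R)\otimes F^b$.
\end{proof}

\section{The homotopy exact sequence}

We prove Theorem \ref{main} for all triples $Z\to X\to S$. Over $\C$, condition (i) implies that
\begin{equation}\label{H1}
0\to H^1(S,\C)\to H^1(X,\C)\to H^1(Z,\C)
\end{equation}
is exact. Indeed, the complex of finitely generated abelian groups $H_1(Z)\to H_1(X)\to H_1(S)\to0$ becomes exact after profinite completion. Note also that a closed form which vanishes on $Z$ has class zero in $H^1(Z,\C)$, since its local primitives are locally constant on $Z$.

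\subsection{The necessity of the conditions (i) and (ii)}

\begin{prop}\label{necessary}
An exact triple satisfies {\rm(i)} and {\rm(ii)}.
\end{prop}
\begin{proof}
By Lemma \ref{field} we may assume $k=\bar k$. Passing to the largest profinite quotient preserves right exact sequences, so (i) follows from (T2). By Lemma \ref{covers} it suffices to check (ii) for $X'=X$.

Let $\beta\in\Ocl(S)$ with $f^*\beta=0$. Then $e^{\lambda\beta}$ is trivial for every $\lambda\in k$. So $\beta=du/u$ for a unit $u$, and all $\lambda\beta$ have integral residues at infinity. Hence $u$ has no zeros or poles at infinity, and $\beta=0$.

Now let $\alpha\in\Ocl(X)$ vanish on $Z$. We claim that $e^\alpha$ is trivial on $Z$. For this we may assume $k=\C$ by (T1), and replace $Z$ by its scheme-theoretic image in $X$. The de Rham cohomology of the formal completion along $Z$ is $H^*(Z,\C)$ \cite[IV, 1.1]{Ha}. So $\alpha=dg$ for a formal function $g$. This function is constant on $Z_{\rm red}$, and we may take the constant to be zero. Then $\exp(-g)$ is a horizontal generator, which proves the claim.

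By exactness, $e^\alpha=f^*L$ for a connection $L$ on $S$. To deduce that $\alpha\in f^*\Ocl(S)$, we may descend these data to a countable field and then assume $k=\C$. By Lemma \ref{elem}(a), there is $\beta\in\Ocl(S)$ such that $\alpha-f^*\beta$ is logarithmic. By \eqref{H1} its class comes from $H^1(S,\C)$. By strictness it is the class of $f^*\beta'$ for a logarithmic form $\beta'$. Hence $\alpha=f^*(\beta+\beta')$.
\end{proof}

\subsection{Elementary and basic connections}

\begin{setupD}
Let $k=\C$, and let $Z\xrightarrow{i}X\xrightarrow{f}S$ be a triple satisfying (i) and (ii). Let $a:X\to Q$ and $K$ be as in \S3.4. Put $\Gamma=\pi_1^{\rm top}(X,x)$, and let $\Delta\subseteq\Gamma$ be the image of $\pi_1^{\rm top}(Z,z)$.
\end{setupD}

For every connection $E$ on $X$, the monodromy of $\Delta$ lies in $H(E)$. Indeed, $H(E)$ is the stabilizer of the fibre of a stratified line subbundle of some $i^*F$ with $F\in\langle E\rangle$. In a local flat frame of $F$ this line is locally constant on $Z^{\rm sm}$, hence on $Z$.

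\begin{prop}\label{elemexact}
If $E$ is elementary, then $H(E)=N(E)$.
\end{prop}
\begin{proof}
\emph{Regular connections.} Let $R$ be regular, with monodromy $\rho$, and let $\bar\Delta$ be the Zariski closure of $\rho(\Delta)$. Suppose that $\rho(\gamma)\notin\bar\Delta$. Take a polynomial which vanishes on $\rho(\Delta)$ and is equal to 1 at $\rho(\gamma)$. It is defined, together with $\rho$, over a finitely generated ring. Reducing modulo a maximal ideal, we see that $\gamma$ is not in the closure of $\Delta$ in $\hat\Gamma=\pe(X)$. That closure is normal by (i). So $\bar\Delta$ is normalized by $\rho(\Gamma)$, and is normal in $G(R)$.

Let $\Gamma_1$ be the quotient of $\Gamma$ by the normal subgroup generated by $\Delta$. By (i), $\Gamma_1\to\pi_1^{\rm top}(S)$ is an isomorphism on profinite completions. A homomorphism of finitely generated groups with this property induces an equivalence on finite dimensional representations \cite[Th\'eor\`eme 1.2]{Gr}. So every regular connection whose monodromy is trivial on $\Delta$ is a pull back from $S$. Applying this to the representations of $G(R)/\bar\Delta$, we get $N(R)\subseteq\bar\Delta$. Thus $H(R)=N(R)=\bar\Delta$.

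\emph{Rank one.} Let $L$ be a connection of rank one which is trivial on $Z$. Write $L=e^\alpha\otimes R$ with $R$ regular. Then $\alpha$ is logarithmic on $Z^{\rm sm}$. By strictness for $H^1(X,\C)\to H^1(Z^{\rm sm},\C)$, some logarithmic form on $X$ has the same restriction as $\alpha$. Absorbing it in $R$, we may assume that $\alpha$ vanishes on $Z$. By (ii), $e^\alpha$ is a pull back from $S$. Then $R$ is trivial on $Z$, so it is a pull back too. Hence so is $L$. Looking at characters, we deduce that $H(L)=N(L)$ for every direct sum $L$ of connections of rank one.

\emph{Conclusion.} Each $e^\alpha$ is the product of a regular connection of rank one and a connection with trivial monodromy. So $E\in\langle L\oplus R\rangle$, where $R$ is regular and $L$ is a sum of connections of rank one with trivial monodromy. The subgroup $H(L\oplus R)$ of $N(L)\times N(R)$ contains $1\times\bar\Delta=1\times N(R)$ and maps onto $N(L)$. So it is the whole product, and it contains $N(L\oplus R)$.
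\end{proof}

For basic connections there are two cases, according to whether $Z$ dominates $Q$.

\begin{prop}\label{dominant}
Suppose that $Z\to Q$ is dominant. Let $E=E_0\oplus F$, where $E_0$ is elementary, $F$ is basic and $G(F)$ is connected. Then $H(E)=N(E)$.
\end{prop}
\begin{proof}
Choose a connected open subset $Z^0\subseteq Z^{\rm sm}$ which maps dominantly into $Q^0$. The assertion does not depend on the base point of $Z$, so we take it in $Z^0$. By (T3) we have $G(F|_{Z^0})\subseteq G(F)\subseteq G(F_Q)$, with finite index. Since $G(F)$ is connected,
\begin{equation}\label{full}
G(F|_{Z^0})=H(F)=G(F).
\end{equation}
Let $U\subseteq1\times G(F)$ be the kernel of $H(E)\to H(E_0)$. By \eqref{full} it is normal in $G(F)$. Let $F_1\in\langle F\rangle$ be a faithful representation of $G(F)/U$. Then $G(E_0\oplus F_1)=G(E)/U$ and $i^*F_1\in\langle i^*E_0\rangle$.

By Lemma \ref{elem}(c), $F_1|_{Z^0}$ is elementary. By \eqref{full} its decomposition comes from a decomposition $F_1=\bigoplus F_c$ on $X$. Each $\End F_c$ is basic, and is regular on $Z^0$. Since $Z^0$ dominates $Q$, the connection $(\End F_c)_Q$ is regular, and therefore so is $\End F_c$. Thus $F_1$ is elementary. Proposition \ref{elemexact}, applied to $E_0\oplus F_1$, gives $H(E)/U=N(E)/U$.
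\end{proof}

\begin{lem}\label{functions}
If a non-zero function $h\in\cO(X)$ vanishes on $Z_{\rm red}$, then $\cO(X')=\cO(S')$ for every pointed cover $X'$.
\end{lem}
\begin{proof}
By (ii), $\cO(S')\subseteq\cO(X')$. Let $g\in\cO(X')$ and $m\ge0$. By (ii), $d(hg^m)$ comes from a closed form on $S'$, which is exact by \eqref{H1}. So $hg^m\in\cO(S')$ for all $m\geq 0$. Hence $g$ is a rational function on $S'$ with no pole along any divisor.
\end{proof}

\begin{prop}\label{nondominant}
If $Z\to Q$ is not dominant, then every basic connection $F$ is a pull back from $S$.
\end{prop}
\begin{proof}
By Lemma \ref{functions}, $\cO(X)=\cO(S)$. So $a=bf$ for a morphism $b:S\to Q$, whose generic fibre is geometrically connected. By (T3) it suffices to extend $b^*F_Q$ from $b^{-1}(Q^0)$ to $S$. Let $W$ be a prime divisor of $S$. We show that $b^*F_Q$ has trivial local monodromy and a regular singularity along $W$. It then extends without poles over the generic point of each $W$. The resulting reflexive sheaf on $S$ carries a connection, so it is locally free.

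\emph{The monodromy.} Let $Q'\to Q^0$ be the cover given by a finite quotient of the monodromy group of $F_Q$. Since $F$ is defined on all of $X$, the pull back of $Q'$ extends to a cover $X'$ of $X$. By Lemma \ref{functions},
$$\C(Q')\subseteq\Frac\cO(X')=\Frac\cO(S')\subseteq\C(S').$$
So the pull back of $Q'$ by $b$ is dominated by $S'$, and is unramified along $W$. Finitely generated linear groups are residually finite. Hence the local monodromy along $W$ is trivial.

\emph{The regularity.} Apply Proposition \ref{spectrum} to $F_Q$, obtaining $Y\to Q^0$ and a spectrum. Choose a projective good compactification $\bar Y$ on which the polar divisors of the spectrum are defined and which maps to a projective closure of the affine variety $Q$. Let $M$ be the pull back of the hyperplane at infinity. It is nef and big.

Suppose that $b^*F_Q$ is irregular along $W$. Let $v$ be a valuation of the field $\C(S)\otimes_K\C(Y)$ lying above $W$. By Lemmas \ref{local}(a) and \ref{polar}, we have $v(P_\alpha)>0$ for some $\alpha$ in the spectrum. As $P_\alpha+M$ is nef and big, Kodaira's lemma \cite[\S2.2]{La} gives an effective divisor $B$ such that $m(P_\alpha+M)-B$ is ample for all large $m$. Take such an $m$ with $mv(P_\alpha)>v(B)$. Let $g\in\C(Y)$ be a section of a multiple of this ample divisor which generates it at the centre of $v$. Then $v(g)<0$, and the poles of $g$ lie in $\Supp(P_\alpha+M)$.

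Now let $v'$ be a valuation of $\C(X)\otimes_K\C(Y)$ lying above a prime divisor of $X$. Its centre on $\bar Y$ is not in $\Supp M$, because $X$ maps to $Q$. By the same two lemmas it is not in $\Supp P_\alpha$, because $F$ has no singularity on $X$. So $v'(g)\ge0$ for all such $v'$. Therefore the characteristic polynomial of $g$ over $K$ has coefficients in $\cO(X)=\cO(S)$. This contradicts $v(g)<0$.
\end{proof}

\subsection{The general case}

\begin{thm}\label{triples}
A triple over a field of characteristic 0 is exact if and only if it satisfies {\rm(i)} and {\rm(ii)}.
\end{thm}
\begin{proof}
One direction is Proposition \ref{necessary}. Assume (i) and (ii). By Lemma \ref{field} we may take $k=\C$.

Let $E$ be a connection on $X$. To prove $H(E)=N(E)$, we may replace $X$ by a cover (Lemma \ref{covers}). So by Theorem \ref{structure} we may assume that $E=E_0\oplus F$, with $E_0$ elementary, $F$ basic and $G(F)$ connected. If $Z$ dominates $Q$, we apply Proposition \ref{dominant}. Otherwise $N(F)=1$ by Proposition \ref{nondominant}, and we apply Proposition \ref{elemexact} to $E_0$. Thus the sequence is exact in the middle.

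The triple $X\to S\to\Spec\C$ also satisfies (i) and (ii). Its exactness in the middle is the surjectivity of $\pa(X)\to\pa(S)$.
\end{proof}

Theorem \ref{main} is the case $Z=X_s$.

\begin{proof}[Proof of Corollary \ref{flat}]
By Theorem \ref{main}, the statement concerns only conditions (i) and (ii), so we may assume $k=\C$. Suppose that (i) holds and $f_*\cO_X=\cO_S$. We verify (ii).

The smooth locus $X^0$ of $f$ maps onto $S$. Let $X'$ be a pointed cover, and let $S''$ be the normalization of $S$ in $X'$. The scheme $X^0\times_SS''$ is normal, integral, finite over $X^0$ and dominated by the cover $X'\times_XX^0$. So it is \'etale over $X^0$, and $S''$ is \'etale over $S$. The generic fibre of $X'\to S''$ has $\C(S'')$ as its ring of functions, since that ring is integral over $\C(S)$. In particular this fibre is geometrically connected, and $S''=S'$.

Let $\alpha\in\Ocl(X')$ vanish on $X'_{s'}$. By \eqref{H1} its class comes from $S'$. So $\alpha$ is exact on a very general fibre of $X'\to S'$. Such a fibre has only constant functions, so $\alpha$ vanishes on it. On the generic fibre, $\alpha$ is therefore a combination of differentials from $S'$ with regular coefficients. These coefficients lie in $\C(S')$, so $\alpha$ is the pull back of a unique rational form on $S'$. This form is closed. It is regular because the smooth locus of $X'\to S'$ maps onto $S'$. This proves (ii).

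Conversely, let \eqref{hs} be exact and let $S$ be affine of positive dimension. Apply Lemma \ref{functions} to a non-zero function on $S$ vanishing at $s$. We get $\cO(X)=\cO(S)$, that is, $f_*\cO_X=\cO_S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kunneth}]
The inclusion of $T$ in $T\times_kS$ has a retraction. So the homomorphism is an isomorphism if and only if \eqref{hs} is exact for the projection to $S$. Condition (i) holds by the \'etale K\"unneth formula. If $\cO(T)=k$, then Corollary \ref{flat} applies, and the case $\cO(S)=k$ is symmetric. Conversely, suppose that \eqref{hs} is exact and $\cO(S)\ne k$. After reduction to $k=\C$, Lemma \ref{functions} gives $\cO(T)\otimes_k\cO(S)=\cO(S)$. Hence $\cO(T)=k$.
\end{proof}

\begin{rmk}
Let $k=\C$, and let $G$ be a non-split extension of an abelian variety $S$ by $\mathbb G_a$. It is classical that $\cO(G)=\C$. So all 1-forms on $G$ are invariant, and the same is true on its covers.

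{\bf(I)} An invariant form $\omega$ which is non-zero on $\mathbb G_a$ gives an irregular connection $e^\omega$ on $G$. Nevertheless the K\"unneth formula holds for the product of $G$ with any smooth variety. Moreover, $f:G\to S$ satisfies (i) and (ii). So over a non-affine base, \eqref{hs} can be exact although $f_*\cO_X\ne\cO_S$.

{\bf(II)} Condition (ii) cannot be replaced by its analogue for regular functions. Let $S$ be an abelian surface and $L$ an ample line bundle. Since $H^2(S,L)=0$, there is a locally free extension
$$0\to L\to V\to\mathcal I_s\to0,$$
and $H^1(S,V)\to H^1(S,\mathcal I_s)=H^1(S,\cO)$ is surjective. Let $X\to S$ be a $V$-torsor which lifts the class of $G$. It is an $\mathbb A^2$-bundle, so (i) holds. Away from the fibre over $s$, the map $X\to G$ is a torsor under $L$. Negative powers of $L$ have no sections there, so $\cO(X)=\cO(G)=\C$. Hence $\cO(X')=\cO(S')=\C$ for all covers. But $X\to G$ contracts $X_s$ to a point. So the pull back of $\omega$ vanishes on $X_s$ and on no other fibre, and \eqref{hs} is not exact.
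\end{rmk}

\end{document}
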